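\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Flats, Submersions, and Clairaut's Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pro and Wilhelm showed that, for an isometric action with only principal orbits on a compact, non-negatively curved manifold, a flat that is horizontal at one point descends to a flat in the quotient. We deduce their theorem from Clairaut's relation and the triangle inequality. The proof uses neither holonomy nor Jacobi fields, and it shows that the curvature hypothesis is unnecessary.
\end{abstract}

\maketitle

A Riemannian submersion $\pi:M\to B$ can create curvature. If $x,y$ are orthonormal in $B$ and $\tilde x,\tilde y$ are their horizontal lifts, the Horizontal Curvature Equation of \cite{Gray,ONeill} reads
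\begin{equation*}
\sec_B(x,y)=\sec_M(\tilde x,\tilde y)+3|A_{\tilde x}\tilde y|^2,
\end{equation*}
where $A$ is O'Neill's integrability tensor. One would like to know when the last term can turn a zero-curvature plane into a positively curved one. The known obstructions come from flats.

Throughout, manifolds are complete. A \emph{flat} is an isometric immersion of a Euclidean plane that takes lines to geodesics. A plane $\sigma\subset T_pM$ \emph{exponentiates to a flat} if $\exp_p|_\sigma$ is a flat; by the Gauss equation, $\sigma$ then has curvature zero. A map into $M$ is \emph{horizontal} if its differential takes only horizontal values. Extending an observation of Wilking on biquotients \cite{Wilk1}, Tapp proved the following in \cite{Tapp}.

\begin{theorem}[Tapp]
Suppose the total space of a Riemannian submersion is a compact Lie group with a bi-invariant metric. Then
\begin{description}
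\item[1] horizontal planes of curvature zero have images of curvature zero, and
\item[2] all planes of curvature zero in the base exponentiate to flats.
\end{description}
\end{theorem}

Pro and Wilhelm \cite{ProWil} asked whether, for any Riemannian submersion of a compact, non-negatively curved manifold, a horizontal plane that exponentiates to a flat must project to a plane of curvature zero. The difficulty is that the flat is known to be horizontal at only one point. Their main theorem (\cite{ProWil}, Theorem 4) answers the question for quotients by group actions. We prove it here without their assumption that $\sec_M\geq0$.

\begin{theorem}\label{main}
Let $M$ be a compact Riemannian manifold, let $G$ be a compact Lie group acting isometrically on $M$ with all orbits principal, and let $\pi:M\to B=M/G$ be the quotient map. If a horizontal plane $\tilde\sigma$ exponentiates to a flat, then
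\begin{description}
\item[1] $\sigma=d\pi(\tilde\sigma)$ has curvature zero and exponentiates to a flat in $B$, and
\item[2] each horizontal lift of $\sigma$ exponentiates to a horizontal flat in $M$.
\end{description}
\end{theorem}

The proof in \cite{ProWil} has four steps. The holonomy group of $\pi$ is shown to be compact, using Wilking's work on dual foliations \cite{Wilk2}. A result of Tapp then bounds the holonomy Jacobi fields. A decomposition of Jacobi fields shows that the flat is horizontal. Finally, the other lifts are found by integrating a distribution, which uses $\sec_M\geq 0$. The first two steps can be replaced by the fact that action fields restrict to holonomy fields, as in Speran\c{c}a's paper (\cite{Sper}, Section 3). Our proof dispenses with all four.

Compactness cannot be omitted, as the following example from \cite{ProWil} shows.

\begin{example}\label{screw}
Let $S^1$ act diagonally on $S^1\times\mathbb{R}^2$, by rotations of both factors. The flat $\{1\}\times\mathbb{R}^2$ is horizontal only at the origin, and the quotient has positive curvature. Here the Killing field of the action grows linearly along the flat.
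\end{example}

The same method gives Theorem 3 and Corollary 1 of \cite{ProWil}.

\begin{theorem}\label{tg}
Conclusions 1 and 2 of Theorem \ref{main} hold for any Riemannian submersion $\pi:M\to B$ with totally geodesic fibers and $\sec_M\geq0$, and any horizontal plane $\tilde\sigma$ that exponentiates to a flat.
\end{theorem}

\begin{corollary}\label{assoc}
Let $G$ be a compact Lie group and $\pi_P:P\to B$ a principal $G$--bundle with $P$ compact. Suppose $P$ and a $G$--manifold $F$ have invariant metrics of non-negative curvature, and give $E=P\times_GF$ and $B$ the quotient metrics. Then conclusions 1 and 2 hold for $\pi:E\to B$ and any horizontal plane $\tilde\sigma$ that exponentiates to a flat.
\end{corollary}

For completeness we also prove the remaining two results of \cite{ProWil}, namely their Main Lemma and their Theorem 2, which they attribute in essence to \cite{StraWals}. Both follow from one identity. It condenses the Jacobi field arguments of \cite{Tapp,ProWil}, and it is not used for any of the results above.

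\begin{theorem}\label{hol}
Let $\pi:M\to B$ be a Riemannian submersion with $\sec_M\geq0$, and let $\tilde\sigma$ be a horizontal plane that exponentiates to a flat. If each holonomy field is bounded, or if $d\pi(\tilde\sigma)$ has curvature zero, then conclusions 1 and 2 hold.
\end{theorem}

Theorems \ref{main} and \ref{tg} rest on a statement that involves neither submersions nor curvature.

\begin{mainlemma}
Let $\mu:TM\to[0,\infty)$ restrict to a seminorm on each tangent space. Suppose that
\begin{description}
\item[a] $\mu(\dot c)$ is constant along every geodesic $c$, and
\item[b] there is a constant $C$ with $\mu(v)\leq C|v|$ for all $v\in TM$.
\end{description}
If $\mu$ vanishes on one tangent plane of a flat, then it vanishes on all of them.
\end{mainlemma}

The plan of showing that the flat is everywhere horizontal is Wilking's and Tapp's, and playing linear growth against boundedness is Tapp's idea. The two conservation laws we use are classical; see \cite{Bish}. For $\mu=|\langle K,\cdot\rangle|$ with $K$ a Killing field, the Main Lemma amounts to the fact that the part of $K$ tangent to the flat, being a bounded Killing field of the plane, is constant. Arguments of that kind are familiar from the theory of polar actions; compare \cite{HPTT} and Lemma 5 of \cite{DiazKol}. Our contribution is to base the theorems of \cite{ProWil} directly on a conserved seminorm.

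Section 1 contains the proof of the Main Lemma and the whole proof of Theorem \ref{main}. The other results are proven in Section 2.

\section{Conserved Quantities Along Lines In Flats}

Far from the origin, every line in the plane points in an almost radial direction. This is all that the Main Lemma needs.

\begin{proof}[Proof of the Main Lemma]
Let $f:\mathbb{R}^2\to M$ be the flat, and write $\mu_x(u)=\mu(df_x(u))$. Choose the origin so that $\mu_0\equiv0$. Applying (a) to the line from $0$ to $z$ gives $\mu_z(z)=\mu_0(z)=0$ for every $z$. Now fix $x,u\in\mathbb{R}^2$ and put $z=x+tu$ with $t>0$. By (a) for the line from $x$ to $z$, the triangle inequality, and (b),
\begin{equation*}
t\,\mu_x(u)=\mu_z(tu)=\mu_z(z-x)\leq\mu_z(z)+\mu_z(x)\leq C|x|.
\end{equation*}
Letting $t\to\infty$ gives $\mu_x(u)=0$.
\end{proof}

The only fact about Riemannian submersions needed in this section is that a horizontal curve is a geodesic if and only if its projection is one \cite{GromWals,ONeill}. In particular, $\pi\circ\exp=\exp\circ\, d\pi$ on horizontal vectors.

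\begin{lemma}\label{descend}
Let $\pi:M\to B$ be a Riemannian submersion and $\tilde\sigma$ a horizontal lift of a plane $\sigma$. Suppose $f=\exp|_{\tilde\sigma}$ is horizontal. Then $f$ is a flat if and only if $\exp|_\sigma$ is a flat.
\end{lemma}

\begin{proof}
Identifying $\tilde\sigma$ with $\sigma$ by $d\pi$, we have $\exp|_\sigma=\pi\circ f$. As $f$ is horizontal, $f$ and $\pi\circ f$ induce the same metric, and they take the same lines to geodesics.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tilde\sigma\subset T_pM$ and $f=\exp_p|_{\tilde\sigma}$. For a Killing field $K$ of the action, set $\mu(v)=|\langle K,v\rangle|$. Condition (a) is Clairaut's relation: along a geodesic $c$,
\begin{equation*}
\langle K,\dot c\rangle'=\langle\nabla_{\dot c}K,\dot c\rangle=0 .
\end{equation*}
Condition (b) holds with $C=\max_M|K|$, and $\mu$ vanishes on $\tilde\sigma$ because $K$ is vertical. By the Main Lemma, $K$ is everywhere orthogonal to $f$. These fields span the vertical spaces, so $f$ is horizontal, and Lemma \ref{descend} gives conclusion 1.

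Any horizontal lift of $\sigma$ is based at $gp$ for some $g\in G$. Since $g$ is an isometry with $\pi\circ g=\pi$, that lift is $dg(\tilde\sigma)$, and it exponentiates to the horizontal flat $g\circ f$. This is conclusion 2.
\end{proof}

\begin{remark}
The argument works for flats of any dimension, and the orbits were required to be principal only to make $B$ a manifold. So for any isometric action whose Killing fields are bounded, a flat that is orthogonal to an orbit at one point is orthogonal to the orbits at all of its points. Example \ref{screw} shows that linear growth cannot be allowed.
\end{remark}

\section{The Horizontal Lifts of $\sigma$}

When no group acts transitively on the fibers, non-negative curvature is used to pass from conclusion 1 to conclusion 2. The next statement is Lemma 4 of \cite{ProWil}, with a different proof. We write $A$ and $T$ for the tensors of \cite{ONeill}.

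\begin{lemma}\label{lift}
Let $\pi:M\to B$ be a Riemannian submersion with $\sec_M\geq0$. If $\sigma$ exponentiates to a flat in $B$, then each horizontal lift $\tilde\sigma$ exponentiates to a horizontal flat in $M$.
\end{lemma}

\begin{proof}
Let $f=\exp|_{\tilde\sigma}$, let $x,u$ be any orthonormal basis of $\tilde\sigma$, and let $\gamma(t)=f(tx)$. Parallel translate $d\pi(u)$ along $\pi\circ\gamma$, and lift the result to a horizontal field $Y$ along $\gamma$; then $Y'=A_{\dot\gamma}Y$. The projections of $\dot\gamma$ and $Y$ are tangent to the flat in $B$, so
\begin{equation*}
0=\sec_M(\dot\gamma,Y)+3|A_{\dot\gamma}Y|^2,
\end{equation*}
and both terms vanish. Hence $Y'=0$ and, since $R(\cdot,\dot\gamma)\dot\gamma$ is symmetric and positive semi-definite, $R(Y,\dot\gamma)\dot\gamma=0$. Thus $tY$ is the Jacobi field with initial value $0$ and initial derivative $u$, that is, $df_{tx}(tu)=tY(t)$. So both $df_{tx}(u)=Y(t)$ and $df_{tx}(x)=\dot\gamma(t)$ are horizontal. Therefore $f$ is horizontal, and Lemma \ref{descend} applies.
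\end{proof}

\begin{proof}[Proof of Theorem \ref{tg}]
Let $\mu(v)$ be the length of the vertical part of $v$, so that (b) holds with $C=1$. To check (a), split the velocity of a geodesic into its horizontal part $X$ and vertical part $U$. Using $U'=-X'$ and $\langle X,U\rangle=0$, we get
\begin{equation*}
\tfrac12\langle U,U\rangle'=-\langle X',U\rangle=\langle X,U'\rangle=\langle X,A_XU+T_UU\rangle .
\end{equation*}
This is zero, because $T=0$ and $\langle X,A_XU\rangle=-\langle A_XX,U\rangle=0$. By the Main Lemma the flat is horizontal, and Lemmas \ref{descend} and \ref{lift} give the two conclusions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{assoc}]
Let $Q:P\times F\to E$ be the quotient map, and let $\hat\sigma$ be a $Q$--horizontal lift of $\tilde\sigma$ at a point $(p,y)$. The differential of $\pi\circ Q=\pi_P\circ\mathrm{pr}_P$ preserves lengths on $\hat\sigma$. Hence $\hat\sigma=\sigma_P\times\{0\}$, where $\sigma_P$ is a $\pi_P$--horizontal lift of $\sigma$. By Lemma \ref{lift} for $Q$, the plane $\hat\sigma$ exponentiates to a flat, and hence so does $\sigma_P$. Theorem \ref{main} for $P$ now gives conclusion 1. Since $\sec_E\geq0$, Lemma \ref{lift} for $\pi$ gives conclusion 2.

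(Completeness of $F$ is not needed: the geodesics used in Lemma \ref{lift} are here of the form $(c(t),y)$ or $Q(c(t),y)$, with $c$ a geodesic of $P$.)
\end{proof}

A \emph{holonomy field} along a horizontal geodesic $\gamma$ is the variation field of a family of horizontal lifts of $\pi\circ\gamma$. These are the Jacobi fields $V$ with $V(0)$ vertical and $V'(0)=A_{\dot\gamma(0)}V(0)+T_{V(0)}\dot\gamma(0)$, and at each time their values fill out the vertical space \cite{GromWals}.

\begin{proof}[Proof of Theorem \ref{hol}]
Let $f=\exp|_{\tilde\sigma}$, let $x,u$ be any orthonormal basis of $\tilde\sigma$, and let $\gamma(t)=f(tx)$. The field $Y(t)=df_{tx}(u)$ is parallel, and it is Jacobi because it comes from the geodesics $t\mapsto f(tx+su)$. For a holonomy field $V$, the Wronskian $\langle V',Y\rangle-\langle V,Y'\rangle=\langle V,Y\rangle'$ is constant. Evaluating it at $t=0$, where $\langle V,Y\rangle=0$, gives
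\begin{equation}\label{linear}
\langle V(t),Y(t)\rangle=-t\,\langle V(0),A_xu\rangle .
\end{equation}
If $V$ is bounded, the right side must vanish. If $d\pi(\tilde\sigma)$ has curvature zero, it vanishes because $A_xu=0$ by the Horizontal Curvature Equation. In either case $Y$ is horizontal, and so is $f$. Lemmas \ref{descend} and \ref{lift} finish the proof.
\end{proof}

\begin{remark}
We do not settle the question of Pro and Wilhelm for general submersions. However, if $f$ is horizontal at even one point $tx\neq0$, then (\ref{linear}) forces $A_xu=0$. So the answer is affirmative whenever the flat factors through a cylinder, a torus, a M\"obius band, or a Klein bottle.
\end{remark}

\end{document}
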